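\documentclass[12pt,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Rcs}{\mathcal R_{\mathrm{cs}}}
\newcommand{\one}{\mathbf 1}

\title{On the Exact Description of Correlated Sources by Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic bounds on network capacity see a source only through joint entropies, which do not determine its distribution. Thakor, Chan and Grant showed that a distribution with $n$ atoms is determined once $2^{n-1}-1$ auxiliary random variables are added, and asked whether fewer suffice. We show that the optimal number of finite auxiliary variables is $\log_2 n+O(1)$, with no restriction on the alphabets of competing distributions. One family of this size describes all block lengths at once: if its entropy function, multiplied by $t>0$, is realized by any random variables, then $t$ is an integer and the sources are $t$ independent copies of the given ones. This gives an exact entropic formula for the capacity region of acyclic networks with correlated sources. If countable auxiliary alphabets are allowed, the number needed does not depend on $n$, and $n$ may be infinite.
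\end{abstract}

\section{Introduction}

Network coding asks which link capacities allow a network to deliver its sources. For independent sources, Yan, Yeung and Zhang \cite{YYZ} gave an exact answer in terms of the set $\Gamma^*$ of entropy functions. Their formula lives in a space of fixed dimension, and the sources enter it only through linear constraints on entropies. For correlated sources this description loses information, because sources with the same joint entropies can have different capacity regions \cite{TCG13}.

Thakor, Chan and Grant \cite{TCG13} proposed to recover the lost information by adding auxiliary random variables. Their main theorem says that the joint entropies of the $2^{n-1}-1$ binary partitions of an $n$-ary random variable determine its distribution among $n$-ary distributions. Two difficulties remain. The number of auxiliary variables is exponential in $n$. Moreover, the theorem concerns one source symbol, whereas codes act on blocks of unbounded length, so it yields only an outer bound on capacity.

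How many auxiliary variables are really needed, and can a fixed family describe every block length? For a source $X=(X_1,\dots,X_m)$ with $n$ atoms we prove the following. Logarithms are to base two, and competing distributions may have arbitrary countable alphabets.
\begin{enumerate}
\item $\lceil\log n\rceil+5$ finite auxiliary variables determine the joint distribution, and $\lceil\log n\rceil+3$ suffice if $m=1$ (Theorem~\ref{thm:single}). Almost every distribution on a given support needs at least $\lceil\log n\rceil-m$ (Theorem~\ref{thm:lower}).
\item A single family of $\lceil\log n\rceil+c$ finite auxiliary variables, where $c$ is an absolute constant, determines the i.i.d.\ blocks of $X$ of all lengths (Theorem~\ref{thm:block}). This is the main result.
\item That family gives an exact formula for the capacity region (Theorem~\ref{thm:cap}).
\item $O(m)$ countably valued auxiliary variables determine any source of finite entropy, even if $n=\infty$ (Theorem~\ref{thm:count}).
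\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:back} gives the network model and reviews earlier work. Section~\ref{sec:cap} derives the capacity formula from a description of all blocks. Section~\ref{sec:dist} constructs the auxiliary variables, first for one symbol, then for blocks, and then for countable alphabets. Section~\ref{sec:concl} says what remains open.

\section{Background}\label{sec:back}

\subsection{Networks and Geometric Bounds}

A network is a finite directed acyclic graph with edge set $\mathcal E$. The source $X=(X_1,\dots,X_m)$ has finite support, and $X^N=(X_1^N,\dots,X_m^N)$ denotes $N$ i.i.d.\ copies of it. Each component $X_s$ is available at some nodes and demanded at others. We assume throughout that a node demanding $X_s$ can be reached by a directed path from a node holding $X_s$. The edges of this path may have capacity zero. Let $\In(v)$ consist of the sources available at node $v$ and the edges entering $v$.

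A code of block length $N$ sends on each edge $e$ a message $U_e\in\mathcal U_e$ that is a function of the inputs of its tail. A tuple $(C_e)$ is \emph{achievable} if there are codes with $\limsup_N N^{-1}\log|\mathcal U_e|\le C_e$ for all $e$, in which every demanded block $X_s^N$ is decoded with error probability tending to zero. The set of achievable tuples is $\Rcs$.

\begin{definition}[Geometric bounds \cite{TCG13,TCG17}]
Let $A_1,\dots,A_K$ be jointly distributed with $X$, and let $h_0$ be the entropy function of $(X_1,\dots,X_m,A_1,\dots,A_K)$. Consider set functions $h$ on the ground set of sources, auxiliary variables and edges. Write $h|_0$ for the restriction to the sources and auxiliary variables. For a set $\Delta$ of such functions, $\Rcs'(\Delta)$ is the set of tuples $(C_e)$ for which some $h\in\Delta$ satisfies
\begin{align}
h|_0&=h_0,\label{c1}\\
h(e\mid \In(\mathrm{tail}(e)))&=0&&\text{for all }e\in\mathcal E,\label{c2}\\
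h(s\mid \In(v))&=0&&\text{whenever $v$ demands $X_s$},\label{c3}\\
h(e)&\le C_e&&\text{for all }e\in\mathcal E.\label{c4}
\end{align}
\end{definition}

It is shown in \cite{TCG13,TCG17} that $\Rcs\subseteq\Rcs'(\overline{\Gamma^*})$ for every choice of auxiliary variables.

\subsection{Describing Distributions by Entropies}

All random variables in this paper are discrete and have finite entropy. We call a random variable \emph{finite} if its support is finite. A \emph{list} is a finite family of jointly distributed random variables.

\begin{definition}[Realization]
A \emph{realization of a list at scale $t>0$} assigns to each listed variable $V$ a random variable $V'$, all on one probability space, such that every joint entropy is multiplied by $t$.
\end{definition}

\begin{definition}[Characterizing family]
A family $A=(A_1,\dots,A_K)$ \emph{characterizes} $X$ if, in every realization of $(X_1,\dots,X_m,A_1,\dots,A_K)$ at scale $1$, the vector $(X'_1,\dots,X'_m)$ has the law of $X$ after the values of each component are renamed. It \emph{characterizes the blocks of} $X$ if, in every realization at any scale $t>0$, the number $t$ is an integer and $(X'_1,\dots,X'_m)$ has the law of $X^t$ after such a renaming.
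\end{definition}

The partition theorem of \cite{TCG13} was extended to random vectors with arbitrary support in \cite{TCG16,TCG17}, still with $2^{n-1}-1$ auxiliary variables. The scalar theorem on which that extension rests assumes a bound on the competing alphabet. Whether the number of variables can be reduced is asked in \cite{TCG16}. Applied to $X^N$, the partition construction needs $2^{n^N-1}-1$ variables.

Several of our tools come from work on undecidability. Li \cite{LiAffine} multiplies uniform bits and their complements by a fair bit, and then reads probabilities as conditional entropies. Lemma~\ref{lem:switch} adapts this ``switch'', using one variable per bit and no uniformity assumption. A count of $O(\log n)$ for one scalar symbol is only a short step from Li's construction. The recovery of a group from the entropies of the Fano matroid is known \cite{Matus,DFZ}, and Li \cite{LiNC} labels further variables by group elements and endomorphisms. Lemma~\ref{lem:lin} is a version of this, proved here in the form we need. The new step is to use \emph{random} endomorphisms to force a Boolean ring, whose coordinates become the time axis of a block. Li \cite{LiFO} also expresses a general class of capacity regions by first-order formulas with many quantifier alternations. The formula below uses only linear constraints and a closure.

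\section{A Tight Geometric Bound}\label{sec:cap}

Let $\mathcal C$ be the linear space of set functions $h$ that satisfy \eqref{c2} and for which $h|_0$ is a multiple of $h_0$. Following \cite{YYZ}, we intersect before taking the closure:
\[
\Delta^*=\overline{\{\lambda h:\ \lambda\ge0,\ h\in\Gamma^*\cap\mathcal C\}}\subseteq\overline{\Gamma^*}.
\]

\begin{theorem}[Capacity region]\label{thm:cap}
If $A$ characterizes the blocks of $X$, then $\Rcs=\Rcs'(\Delta^*)$ for every network.
\end{theorem}

Theorem~\ref{thm:block} provides such a family, of size $\lceil\log n\rceil+c$, depending only on the source.

\begin{IEEEproof}
Given codes achieving $(C_e)$, let $h_N$ be the entropy function of $(X,A)^N$ and the edge messages. Then $h_N\in\Gamma^*\cap\mathcal C$. The sequence $h_N/N$ is bounded, and any limit point lies in $\Delta^*$ and satisfies \eqref{c1}, \eqref{c2} and \eqref{c4}. Fano's inequality gives \eqref{c3}.

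Conversely, let $h=\lim_j\lambda_jh_j$ satisfy \eqref{c1}--\eqref{c4}, where $h_j\in\Gamma^*\cap\mathcal C$ and $h_j|_0=t_jh_0$. The hypothesis on $A$ implies $h_0\ne0$, so $\lambda_jt_j\to1$ and $h_j/t_j\to h$. Fix $\epsilon>0$ and take $j$ large. By hypothesis $N=t_j$ is an integer, and the source variables realizing $h_j$ may be taken to be $X^N$. By \eqref{c2}, the edge variables are the messages of a code of block length $N$, with
\[
H(U_e)\le N(C_e+\epsilon),\qquad H(X_s^N\mid\text{inputs of }v)\le N\epsilon
\]
whenever $v$ demands $X_s$.

Run this code on $L$ independent blocks. On each edge, send the index of the sequence of $L$ messages in its typical set. This takes rate at most $C_e+2\epsilon$ per source symbol. With probability tending to one as $L\to\infty$, all these sequences are typical, and then every node obtains its correct inputs. For each demand, also forward a Slepian--Wolf description \cite{SW} of $X_s^{NL}$, of rate $2\epsilon$, along a path from a node holding $X_s$ to $v$. Then $v$ decodes with vanishing error probability. If the total block length is not a multiple of $N$, send the fewer than $N$ remaining symbols uncoded along the same paths. Thus $(C_e+O(\epsilon))$ is achievable, with a constant depending only on the network. A diagonal argument as $\epsilon\to0$ completes the proof.
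\end{IEEEproof}

\section{Distributions from Entropy Functions}\label{sec:dist}

\subsubsection*{Notations}
Write $U\preceq V$ if $U$ is a function of $V$, and $U\equiv V$ if each is a function of the other. Primes apply to tuples componentwise. Realizations preserve $\preceq$, independence and conditional independence, since each is the vanishing of a linear combination of entropies. We often use the fact that
\begin{equation}\label{budget}
U\preceq V\ \text{ and }\ H(U)=H(V)\quad\Longrightarrow\quad U\equiv V.
\end{equation}
\emph{Fresh} variables are uniform, mutually independent, and independent of everything introduced before them. We put $[k]=\{1,\dots,k\}$ and $Z_I=(Z_i:i\in I)$.

\subsection{A Single Source Symbol}

\subsubsection{Construction of auxiliary random variables}

\begin{lemma}[Uniformity \cite{ZY}]\label{lem:unif}
If three random variables are pairwise independent and each is a function of the other two, then they are uniform on finite sets of equal size.
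\end{lemma}
\begin{IEEEproof}
On the support, $p(u,v,w)=p(u)p(v)=p(u)p(w)=p(v)p(w)$, so $p(u)=p(v)=p(w)$. Every pair of values of two of the variables occurs.
\end{IEEEproof}

\begin{lemma}[Switch]\label{lem:switch}
Let $Z_1,\dots,Z_k$ be bits with $Z_i\preceq V_i$, where each $V_i$ is a tuple of listed variables. Take fresh bits $S,T$, and add to the list the $k+3$ variables
\[
S,\quad T,\quad S\oplus T,\quad SZ_1,\ \dots,\ SZ_k .
\]
In every realization at scale $1$ there are bits $\tilde Z_i\preceq V_i'$ with the same joint law as $Z_1,\dots,Z_k$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:unif}, $S'$ is a fair bit. It is independent of $V'=(V_1',\dots,V_k')$, and $(SZ_i)'=\phi_i(V_i',S')$ for some function $\phi_i$. Put $\tilde Z_i=1$ if $\phi_i(V_i',0)\ne\phi_i(V_i',1)$, and $\tilde Z_i=0$ otherwise. For $I\subseteq[k]$,
\[
\Pr(\tilde Z_I=0)=H(S'\mid V',(SZ_i)',i\in I)=H(S\mid V,SZ_i,i\in I)=\Pr(Z_I=0).
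\]
These probabilities determine the joint law by inclusion--exclusion.
\end{IEEEproof}

One further bit will identify all the components $X_s$ among the functions of $X$.

\begin{lemma}[Tag]\label{lem:tag}
Let $X$ have finite support $\mathcal X$. There is a bit $W$, jointly distributed with $X$, with the following property. Let $f$ be a function on $\mathcal X$, and let $F$ be a function on $\mathcal X^N$ whose fibres are product sets. If
\[
H(W^N\mid F(X^N))=N\,H(W\mid f(X)),
\]
then $F(X^N)\equiv f(X)^N$.
\end{lemma}
\begin{IEEEproof}
Let $p$ be the law of $X$, and let $w_x=\Pr(W=1\mid X=x)\in(0,1)$. For nonempty $C\subseteq\mathcal X$ put
\[
\eta_C(w)=H(W\mid X\in C)=h_b(\ell_C(w)),\qquad \ell_C(w)=\sum_{x\in C}\frac{p(x)}{p(C)}w_x,
\]
where $h_b$ is the binary entropy function. The analytic functions $\eta_C$ are linearly independent. Indeed, suppose $\sum_Dc_D\eta_D=0$, and fix $C$. No two of the forms $\ell_D$ are proportional, so for each $D\ne C$ there is a direction on which $\ell_D$ vanishes and $\ell_C$ does not. Differentiating once in each of these directions shows that $c_C$ times a derivative of $h_b$ vanishes identically. Since $h_b$ is not a polynomial, $c_C=0$.

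The field $\mathbb K$ generated by the numbers $p(x)$ is countable, and a nonzero analytic function vanishes only on a null set. Hence we can choose $w$ so that the numbers $\eta_C(w)$ are linearly independent over $\mathbb K$.

A fibre $C_1\times\dots\times C_N$ of $F$ contributes $\prod_\tau p(C_\tau)\cdot\sum_\tau\eta_{C_\tau}$ to $H(W^N\mid F(X^N))$. These coefficients are positive and lie in $\mathbb K$. On the other hand, $H(W\mid f(X))$ is a $\mathbb K$-combination of those $\eta_C$ for which $C$ is a fibre of $f$. Equality therefore forces every $C_\tau$ to be a fibre of $f$.
\end{IEEEproof}

\subsubsection{Uniqueness}

\begin{theorem}\label{thm:single}
Every source with $n$ atoms is characterized by $\lceil\log n\rceil+5$ binary auxiliary variables. If $m=1$, then $\lceil\log n\rceil+3$ suffice.
\end{theorem}
\begin{IEEEproof}
Encode $X$ injectively by $k=\lceil\log n\rceil$ bits $Z_i$, and apply Lemma~\ref{lem:switch} with $V_i=X$. By \eqref{budget}, $X'\equiv\tilde Z_{[k]}$. This settles the case $m=1$.

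In general, also list the tag $W$ of Lemma~\ref{lem:tag}, and take $Z_{k+1}=V_{k+1}=W$. This uses two more variables. Now $X'\equiv\tilde Z_{[k]}$ and $W'\equiv\tilde Z_{k+1}$, so the pair $(X',W')$ may be identified with $(X,W)$. Each $X_s'$ is then a function of $X$ with $H(W\mid X_s')=H(W\mid X_s)$. Lemma~\ref{lem:tag} with $N=1$ gives $X_s'\equiv X_s$.
\end{IEEEproof}

\subsubsection{Optimality}

We use Wilkie's theorem \cite{Wilkie} that the ordered real field with exponentiation is o-minimal, and three standard facts about definable sets in such a structure \cite[Ch.~3--4]{vdD}. A definable map does not increase dimension. It preserves dimension if its fibres are finite. A definable subset of $\mathbb R^r$ of dimension less than $r$ is Lebesgue null.

\begin{theorem}\label{thm:lower}
Fix a set $\mathcal X$ of $n$ $m$-tuples. For almost every distribution with support $\mathcal X$, each characterizing family of finite auxiliary variables has at least $\lceil\log n\rceil-m$ members.
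\end{theorem}
\begin{IEEEproof}
Suppose $2^{m+K}<n$, and fix finite alphabets for $K$ auxiliary variables. Let $Q$ be the set of joint laws $q$ whose $X$-marginal $\mu(q)$ has support $\mathcal X$. Let $h(q)\in\mathbb R^d$ be the entropy function of $q$, where $d=2^{m+K}-1<n-1$. Let $Q_0$ consist of those $q\in Q$ such that $\mu(\tilde q)$ is a permutation of $\mu(q)$ for every $\tilde q\in Q$ with $h(\tilde q)=h(q)$. Every characterizing family on these alphabets has its law in $Q_0$.

The set $\{(h(q),\mu(q)):q\in Q_0\}$ is definable, and its projection to $\mathbb R^d$ has fibres of size at most $n!$. Hence it has dimension at most $d$, and so does $\mu(Q_0)$. Thus $\mu(Q_0)$ is null in the $(n-1)$-dimensional simplex. There are only countably many choices of $K$ and of alphabet sizes.
\end{IEEEproof}

\subsection{Extension to Blocks of Every Length}

At scale $t$ the switch becomes an unstructured variable of entropy $t$. We need entropies to force it to be a row of $t$ bits, each acting on its own source symbol. We first recover addition and then multiplication. Throughout, $G=\F^k$ is a ring under coordinatewise operations, with identity $\one$.

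\subsubsection{Recovering a Boolean ring}

\begin{lemma}[Addition]\label{lem:lin}
Let $\mathcal F$ be a finite set of $G$-valued random variables closed under addition. Take fresh $x,y,z\in G$, and list the additive span of $\mathcal F\cup\{x,y,z\}$. In every realization at scale $t$ there are an $\F$-vector space $R$ of dimension $tk$ and $R$-valued variables $[v]\equiv v'$, for $v\in\mathcal F$, such that $[u+v]=[u]+[v]$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:unif}, the counterparts of the seven nonzero sums of $x,y,z$ are uniform on sets of size $2^{tk}$. Write $(x+y+z)'=\phi(x',y',z')$, and let $R$ be its alphabet. The map $\phi$ is bijective in each argument. Choose one value of each of $x',y',z'$. We can rename the three alphabets as $R$ so that the chosen values are the same element $0$, and
\[
\phi(\alpha,0,0)=\phi(0,\alpha,0)=\phi(0,0,\alpha)=\alpha .
\]
Given $z'$, the variables $(x+y+z)'$ and $(x+y)'$ determine each other. So for every $\gamma$, the level sets of $\phi(\cdot,\cdot,\gamma)$ are those of $(x+y)'$. With $\alpha*\beta=\phi(\alpha,\beta,0)$, this gives
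\[
\phi(\alpha,\beta,\gamma)=\phi(\alpha*\beta,0,\gamma)=\phi(0,\alpha*\beta,\gamma).
\]
The analogous identities hold for the other two pairs of arguments. In particular, a zero argument can be exchanged with any other argument, so
\[
\alpha*\beta=\phi(\alpha,0,\beta)=\phi(0,\alpha,\beta)=\beta*\alpha .
\]
It follows that $\phi(\alpha,\beta,\gamma)=(\alpha*\beta)*\gamma=\alpha*(\beta*\gamma)$. Thus $R$ is an abelian group, which we write additively. For each of the seven sums $r$, the variable $r'$ is equivalent to the corresponding sum $[r]$ of $x',y',z'$. Since $x+z\preceq(x+y,y+z)$, comparing the outcomes $(0,0,0)$ and $(\alpha,-\alpha,\alpha)$ gives $2\alpha=0$. So $R$ is an $\F$-vector space.

Fix a value $\omega$ of the tuple $\mathcal F'$. For $v\in\mathcal F$ and $r$ as above, $(v+r)'$ is independent of $v'$, and given $v'$ it is a bijective function of $[r]$. Rename its values so that $(v+r)'=[r]$ on the event $\mathcal F'=\omega$. For $\tilde r\ne r$, the variable $(v+r)'$ is a function of $(v+\tilde r)'$ and $[r+\tilde r]$. On $\mathcal F'=\omega$ these two arguments take all values in $R^2$, so the function is addition. Therefore
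\[
[v]:=(v+r)'+[r]=(v+\tilde r)'+[\tilde r].
\]
As $v',[r],[\tilde r]$ are independent, $[v]$ is a function of $v'$ alone. The relation $v\preceq(v+x,x)$ and independence give $v'\preceq[v]$. Finally, $(u+v+x+y)'$ is a function of $(u+x)'$ and $(v+y)'$. Evaluating on $\mathcal F'=\omega$ again shows that this function is addition, whence $[u+v]=[u]+[v]$.
\end{IEEEproof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $r$ be uniform on a finite $\F$-vector space $R$ and independent of $(\theta,\mu,\nu)$, where $\mu\in R$. Let $\nu$ and the function $\phi$ take values in an $\F$-vector space, and suppose that
\[
\nu+\phi(\theta,r)\preceq(\theta,\mu+r).
\]
\begin{enumerate}
\item[(i)] If $\mu$ has full support given each value of $\theta$, then each $\phi(\theta,\cdot)$ is affine.
\item[(ii)] If each $\phi(\theta,\cdot)$ is affine, with linear part $P_\theta$, then $\nu+P_\theta\mu\preceq\theta$.
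\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For any two outcomes $(\theta,\mu,\nu)$ and $(\theta,\tilde\mu,\tilde\nu)$, and any $\alpha\in R$, the hypothesis gives $\phi(\theta,\alpha)+\phi(\theta,\alpha+\mu+\tilde\mu)=\nu+\tilde\nu$. The right side does not depend on $\alpha$, and both claims follow.
\end{IEEEproof}

\begin{proposition}[Multiplication]\label{prop:ring}
Let $\mathcal A$ be a finite ring of $G$-valued random variables containing $\one$. Take fresh $a,b,u,w,x,y,z\in G$, and list the ring that they generate together with $\mathcal A$. In every realization at scale $t$, the number $M=tk$ is an integer, and there are $\F^M$-valued variables $\hat f\equiv f'$, for $f\in\mathcal A$, such that
\[
\widehat{f+g}=\hat f+\hat g,\qquad \widehat{fg}=\hat f\,\hat g,\qquad \hat\one=\one .
\]
\end{proposition}
\begin{IEEEproof}
Apply Lemma~\ref{lem:lin} to $\mathcal F=\mathcal A[a,b,u,w]$. The variables $[a],[b],[u],[w]$ have entropy $M=\dim R$, so they are uniform on $R$. They are mutually independent and independent of $\mathcal A'$. Put $\mathcal B=\mathcal A[a,b]$.

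\emph{Step 1: random operators.} For $f\in\mathcal B$, write $[fu]=\phi_f([f],[u])$. For $g\in\mathcal B[w]$ we have $fg+fu\preceq(f,g+u)$. So Lemma~\ref{lem:cancel} applies with $r=[u]$ and $(\theta,\mu,\nu)=([f],[g],[fg])$. Part (i) with $g=w$ shows that $[fu]$ is affine in $[u]$. Its linear part $P_f\in\mathrm{End}(R)$ is a function of $[f]$. Part (ii) gives
\begin{equation}\label{op}
[fg]+P_f[g]\preceq[f]\qquad(f\in\mathcal B,\ g\in\mathcal B[w]).
\end{equation}
Comparing linear parts in $[u]$ gives $P_{f+g}=P_f+P_g$ for $f,g\in\mathcal B$, and $P_\one=I$. Applying \eqref{op} to the pairs $(f,gw)$, $(g,w)$ and $(fg,w)$ gives $(P_fP_g+P_{fg})[w]\preceq\mathcal B'$. Since $[w]$ is uniform given $\mathcal B'$, we get $P_{fg}=P_fP_g$. Thus $f\mapsto P_f$ is a ring homomorphism. In particular, at each outcome the $P_f$ are commuting idempotents.

\emph{Step 2: $P_f$ determines $[f]$.} For $f\in\mathcal A[b]$ we have $P_f+P_a=P_{f+a}\preceq[f]+[a]$. Use Lemma~\ref{lem:cancel} with $r=[a]$ and constant $\theta$, first for $f=b$ and then for general $f$. It gives a fixed linear map $\alpha\mapsto L_\alpha$ from $R$ to $\mathrm{End}(R)$, and constant operators $D_f$, with
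\begin{equation}\label{aff}
P_f=L_{[f]}+D_f\qquad(f=a\text{ or }f\in\mathcal A[b]).
\end{equation}
We claim that this map is injective. Write $[ab]=\psi([a],[b])$, and let $L_\gamma=0$. Apply \eqref{op} to the pairs $(a,b)$, $(b,a)$ and $(a+b,a)$, noting that $(a+b)a=a+ab$. We obtain, respectively,
\begin{align*}
\psi(0,\gamma)+\psi(0,0)&=D_a\gamma,\\
\psi(\gamma,\gamma)+\psi(0,\gamma)&=D_b\gamma,\\
\gamma+\psi(\gamma,\gamma)+\psi(0,0)&=(D_a+D_b)\gamma.
\end{align*}
The sum of these equations is $\gamma=0$.

\emph{Step 3: coordinates.} By independence, every value of $P_a$ commutes with every value of $P_b$, hence with every $L_\beta$. The values of $P_a$ are the operators $L_\alpha+D_a$. So the $L_\alpha$ commute with each other and with $D_a$. Each $L_\alpha=(L_\alpha+D_a)+D_a$ is a sum of two commuting idempotents in characteristic two, and is therefore idempotent. Choose a basis of $R$ in which all $L_\alpha$ are diagonal. There are $2^M$ of them, so they are all the diagonal matrices.

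For $f\in\mathcal A$, every value of $P_f$ commutes with every value of $P_a$, hence with all diagonal matrices. So $P_f$ is diagonal. Let $\hat f$ be its diagonal. Step 1 gives the ring identities, and Step 2 gives $\hat f\equiv[f]\equiv f'$.
\end{IEEEproof}

\subsubsection{Construction of auxiliary random variables}

Let $X$ have $n$ atoms, let $W$ be its tag from Lemma~\ref{lem:tag}, and put $k=\lceil\log n\rceil+1$. Let $Z\in G$ have first coordinate $W$, and let its other coordinates encode $X$ injectively. Put $\delta=(1,0,\dots,0)$, and let $\sigma$ be the cyclic shift $(\sigma\alpha)_i=\alpha_{i+1}$. Take fresh $U,V\in G$ and a fresh $S\in\{\mathbf 0,\one\}\subseteq G$. Let $\mathcal A$ be the ring generated by $\one$ and
\[
\delta,\quad Z,\quad S,\quad U,\quad V,\quad \sigma U,\quad \sigma V.
\]
The auxiliary family consists of the list of Proposition~\ref{prop:ring} and the $k$ bits
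\[
B_i=\begin{cases}U_i,& i\text{ odd},\\ V_i,& i\text{ even}.\end{cases}
\]
That list is a Boolean ring on $14$ generators, so it has at most $2^{2^{14}}$ members, whatever $n$ and $m$ are. We make no attempt to optimize this constant.

\subsubsection{Uniqueness}

\begin{theorem}[All block lengths]\label{thm:block}
There is an absolute constant $c$ such that, for every source $X$ with $n$ atoms, some family of at most $\lceil\log n\rceil+c$ finite auxiliary variables characterizes the blocks of $X$.
\end{theorem}
\begin{IEEEproof}
Take a realization of the above family at scale $t$, and apply Proposition~\ref{prop:ring}. The variables $\hat Z,\hat S,\hat U,\hat V$ are independent, and $\hat U,\hat V$ are uniform on $\F^M$.

\emph{Step 1: the shift permutes coordinates.} We have $\sigma U\equiv U$ and $\sigma V+\sigma U\preceq V+U$. Lemma~\ref{lem:cancel} gives an invertible linear map $\Lambda$ and constants $c_1,c_2$ with
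\[
\widehat{\sigma U}=\Lambda\hat U+c_1,\qquad\widehat{\sigma V}=\Lambda\hat V+c_2 .
\]
Since $\sigma U\cdot\sigma V\preceq UV$, there is a function $\chi$ with $(\Lambda\alpha+c_1)(\Lambda\beta+c_2)=\chi(\alpha\beta)$ for all $\alpha,\beta$. Taking $\alpha=0$ shows that $c_1(\Lambda\beta+c_2)$ is constant, so $c_1=0$. Likewise $c_2=0$. Taking $\alpha=\beta$ now gives $\chi=\Lambda$. Thus $\Lambda$ is a ring automorphism of $\F^M$, and so $(\Lambda\alpha)_j=\alpha_{\pi(j)}$ for a permutation $\pi$ of $[M]$.

Next, $S\cdot\sigma U=\sigma(SU)\preceq SU$. For any value of $\hat S$, the outcomes $\hat U=0$ and $\hat U=\one+\hat S$ both give $\hat S\hat U=0$. Hence $\hat S\cdot\Lambda(\one+\hat S)=0$, which says that the support of $\hat S$ is contained in that of $\Lambda\hat S$. These supports have equal size, so $\Lambda\hat S=\hat S$.

\emph{Step 2: the coordinates form a $k\times t$ array.} The vector $\hat\delta$ is constant. Its support $E_1$ has size $H(\hat\delta\hat U)=tH(\delta U)=t$. So $N=t$ is an integer. Put $E_{i+1}=\pi(E_i)$. We claim that
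\begin{equation}\label{rows}
B_i'\equiv\hat U_{E_i}\quad(i\text{ odd}),\qquad B_i'\equiv\hat V_{E_i}\quad(i\text{ even}).
\end{equation}
For $i=1$ this follows from $B_1\equiv\delta U$. Suppose it holds for an odd $i<k$. Since $B_i\preceq(B_{i+1},U+\sigma V)$, the pair $(B_{i+1}',\hat U+\Lambda\hat V)$ determines $\hat U_{E_i}$, and hence $\hat V_{E_{i+1}}$. But $B_{i+1}'\preceq\hat V$, and $\hat U+\Lambda\hat V$ is independent of $\hat V$. So $\hat V_{E_{i+1}}\preceq B_{i+1}'$. Both have entropy $N$, so they are equivalent. For even $i$, exchange $U$ and $V$.

Since $U\preceq(U+V,B_1,\dots,B_k)$, the sets $E_1,\dots,E_k$ cover $[M]$. As $M=kN$, they partition it. Identify $E_1$ with $[N]$, and write $(i,\tau)$ for the coordinate $\pi^{i-1}(\tau)$. By Step 1, $\hat S_{i,\tau}=\xi_\tau$ does not depend on $i$. Since $H(\hat S)=N$, the vector $\xi$ is uniform on $\F^N$.

\emph{Step 3: the columns of $\hat Z$ are i.i.d.} The variables $U+SZ$ and $V+SZ$ are independent of $(S,Z)$, and given them $B_i$ is equivalent to $(SZ)_i$. Hence, for $I\subseteq[k]$,
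\[
H(S\mid Z,\,U+SZ,\,V+SZ,\,B_I)=\Pr(Z_I=0).
\]
By \eqref{rows}, the same reasoning evaluates the corresponding entropy in the realization. It is the expected number of bits $\xi_\tau$ not revealed by the products $\xi_\tau\hat Z_{i,\tau}$, $i\in I$. Therefore
\[
\sum_{\tau=1}^N\Pr(\hat Z_{i,\tau}=0\text{ for all }i\in I)=N\Pr(Z_I=0).
\]
By inclusion--exclusion, the average of the laws of the columns $\hat Z_{\cdot,\tau}$ is the law of $Z$. Subadditivity and concavity give
\[
NH(Z)=H(\hat Z)\le\sum_\tau H(\hat Z_{\cdot,\tau})\le NH(Z).
\]
Equality in the first inequality makes the columns independent. Equality in the second, by strict concavity, gives each of them the law of $Z$. So we may identify $\hat\delta\hat Z$ with $W^N$, and $(\one+\hat\delta)\hat Z$ with $X^N$.

\emph{Step 4: the components.} Put $\bar X=(\one+\delta)Z\equiv X$. Since $X_s\preceq\bar X$, we have $X_s'=F_s(X^N)$ for some function $F_s$. Given $S$, one of $S\bar X$ and $(\one+S)\bar X$ is constant, so
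\[
I(S\bar X;(\one+S)\bar X\mid X_s,S)=0.
\]
In the realization, $\xi$ is independent of $X^N$ and takes every value. Hence, given $F_s(X^N)$, any set of positions of $X^N$ is independent of the complementary set. So the fibres of $F_s$ are product sets. Also $H(W^N\mid F_s(X^N))=NH(W\mid X_s)$. Lemma~\ref{lem:tag} gives $X_s'\equiv X_s^N$ for every $s$.
\end{IEEEproof}

By Theorem~\ref{thm:lower}, the number of variables is optimal up to the additive constant.

\subsection{Extension to Countable Alphabets}

The lower bound fails if the auxiliary variables may be infinite. The reason is that one probability can encode an infinite sequence, and this sequence can describe the source.

\subsubsection{Construction of auxiliary random variables}

Let $X$ be any source of finite entropy. Number its atoms by an initial segment of $\mathbb N=\{0,1,\dots\}$, and regard $X$ as $\mathbb N$-valued. Let $W=(W_1,\dots,W_m)$ be bits that are conditionally independent given $X$, where $\Pr(W_s=1\mid X)\in(0,1)$ is an injective function of $X_s$. We first split the probabilities into dyadic pieces, in the spirit of Knuth and Yao \cite{KY}.

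\begin{lemma}\label{lem:rep}
There is an $\mathbb N$-valued variable $U$, of finite entropy and with positive law $q$, and there are maps $f,\omega$ such that $(f(U),\omega(U))$ has the law of $(X,W)$ and
\[
f(0)=0,\qquad f(u+1)\in\{0,f(u),f(u)+1\},\qquad \frac{q(u+1)}{q(u)}\in\{\tfrac12,1,2\}.
\]
\end{lemma}
\begin{IEEEproof}
Let $p$ be the law of $(X,W)$, and let the sequence $(x_j,w_j)_{j\ge1}$ visit each atom infinitely often. Choose decreasing powers of two $\epsilon_j$ such that $\epsilon_j\le2^{-j-5}p(x,w_j)$ for all $x\le x_j$, and $\sum_j(x_j+1)\epsilon_j\log(1/\epsilon_j)<\infty$.

We produce the weights $q(0),q(1),\dots$ in rounds, charging $q(u)$ to an atom $(f(u),\omega(u))$. At the start of round $j$, let $r$ be the uncharged mass of $(x_j,w_j)$, and let $\lambda_j$ be the power of two in $(r/16,r/8]$. First charge $\epsilon_j$ to each of $(0,w_j),\dots,(x_j,w_j)$. Then charge to $(x_j,w_j)$ the weights
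\[
2\epsilon_j,\ 4\epsilon_j,\ \dots,\ \lambda_j,\ \lambda_j/2,\ \dots,\ \epsilon_{j+1},
\]
whose sum is less than $3\lambda_j$.

By induction, every atom starts round $j$ with at least a fraction $2^{1-j}$ of its mass uncharged. Indeed, this gives $\lambda_j>4\epsilon_j$, and shows that round $j$ uses less than half of the uncharged mass of any atom. Each visit uses at least $1/16$ of the uncharged mass of the visited atom, so all mass is eventually charged. After $i$ earlier visits to that atom, $\lambda_j\le(15/16)^ip(x_j,w_j)/8$. The displayed weights contribute $O(\lambda_j\log(1/\lambda_j))$ to the entropy, and these terms sum to $O(1+H(X,W))$. Hence $H(U)<\infty$.
\end{IEEEproof}

Take $(X,W)=(f(U),\omega(U))$. Let $J$ be independent of $U$, with $\Pr(J=j)=2\cdot3^{-j-1}$ for $j\in\mathbb N$, and let $S$ be a fresh bit. Sums are now taken in $\mathbb N$. For $Y\in\{U,J\}$ put
\[
\gamma_Y(v)=\frac{\Pr(Y=v)}{\Pr(Y=v-1)},\qquad\gamma_Y(0)=\infty .
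\]
The \emph{type} $g(u)$ of $u\in\mathbb N$ records $\gamma_U(u)$, $\omega(u)$, whether $f(u)=0$, and, for $u\ge1$, the sign of $f(u)-f(u-1)$. Put
\[
D=\operatorname{sign}(f(U+S)-f(U)),\qquad \tilde X=\max\{f(U),f(U+S)\}.
\]
The auxiliary family contains $U$, $U+S$, $J$, $J+S$, $\tilde X$, and the following \emph{labels}:
\begin{gather*}
S,\quad \gamma_U(U+S),\quad \gamma_J(J+S),\quad g(U),\quad g(U+S),\quad g(J),\\
1_{\{U=J\}},\quad 1_{\{X=0\}},\quad D,\quad 1_{\{D<0\}},\quad W_1,\dots,W_m .
\end{gather*}
The labels can be encoded by $O(m)$ bits in total. We complete the family by applying Lemma~\ref{lem:switch} to these bits with a new switch, taking $V_i$ to be the label that contains bit $i$.

\subsubsection{Uniqueness}

\begin{theorem}\label{thm:count}
Every discrete source $(X_1,\dots,X_m)$ of finite entropy is characterized by $O(m)$ discrete auxiliary variables of finite entropy. The implied constant is absolute.
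\end{theorem}
\begin{IEEEproof}
Take a realization of the above family at scale $1$. By Lemma~\ref{lem:switch} and \eqref{budget}, we may rename values so that the labels have their original joint law. We identify $S'$ with $S$.

\emph{Step 1: chains.} Let $Y\in\{U,J\}$. Given $S$, the variables $Y$ and $Y+S$ determine each other. So $(Y+S)'=\pi_S(Y')$ for two injections $\pi_0,\pi_1$. The label $\gamma_Y(Y+S)$ is the posterior odds of $S=0$ against $S=1$ given $Y+S$. In particular, $S$ and $Y+S$ are independent given this label. This independence and the joint law of the labels are both preserved. So in the realization the label is a function $\gamma'$ of $(Y+S)'$, and it is again the posterior odds.

The odds are never zero, so $\pi_0$ is onto. Identify the two alphabets by $\pi_0$, and write $\pi=\pi_1$. The law $q'$ of $Y'$ satisfies $q'(\pi v)=\gamma'(\pi v)q'(v)$. Call the points outside the image of $\pi$ \emph{roots}. They are the points where $\gamma'=\infty$, so their total mass is $\Pr(Y=0)$. Suppose that
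\begin{equation}\label{chain}
\gamma'(\pi^jv)=\gamma_Y(j)\qquad\text{for all roots $v$ and all $j\ge1$.}
\end{equation}
Then the disjoint sets $\pi^j(\text{roots})$ have masses $\Pr(Y=j)$, and so exhaust the alphabet. The index $j$ is thus a function of $Y'$ with the law of $Y$. By \eqref{budget} we may identify $Y'$ with $Y$, and $(Y+S)'$ with $Y+S$.

For $Y=J$, condition \eqref{chain} holds because the only finite value of the odds is $1/3$. So $J'=J$ and $(J+S)'=J+S$. Each probability $\Pr(J=j)$ exceeds the sum of all later ones, so distinct subsets of $\mathbb N$ have distinct probabilities. The label $g(J)'$ is a function of $J$ with the law of $g(J)$. Hence $g(J)'=g(J)$.

\emph{Step 2: transfer from $J$ to $U$.} Now let $\pi$ be the injection for $Y=U$. The labels $g(U)'$ and $g(U+S)'$ agree when $S=0$, so they are given by the same function $g'$ of $U'$ and of $(U+S)'$. The indicator of $U=J$ is a function both of $(U,J)$ and of $(U+S,J+S)$. Write its counterpart as $\phi(U',J)$. Since $U',J,S$ are independent, comparing $S=0$ with $S=1$ gives
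\[
\phi(\pi v,j+1)=\phi(v,j)\qquad\text{for all }v,j.
\]
The joint law of the labels shows that $\phi(v,0)=1$ for each root $v$, and that $\phi(v,j)=1$ implies $g'(v)=g(j)$. Hence $g'(\pi^jv)=g(j)$ for every root $v$, which includes \eqref{chain}. So $U'=U$, $(U+S)'=U+S$ and $g'=g$. All labels that are functions of $S$, $g(U)$ and $g(U+S)$ now equal their originals.

\emph{Step 3: the source.} Write $X'=F(U)$. Since $\tilde X\preceq(U+S,1_{\{D<0\}})$, there is a function $\tilde F$ with $\tilde X'=\tilde F(U+S)$ whenever $D\ge0$. Given $D$, the variables $X$ and $\tilde X$ determine each other. So $X'=\kappa_D(\tilde X')$ and $\tilde X'=\rho_D(X')$ for some maps $\kappa_d,\rho_d$. The case $S=0$ gives $F=\kappa_0\tilde F$ and $\tilde F=\rho_0F$. The case $S=1$ then gives, with $\kappa=\kappa_1\rho_0$,
\[
F(u-1)=\begin{cases}F(u),&\text{if }f(u)=f(u-1),\\ \kappa F(u),&\text{if }f(u)=f(u-1)+1.\end{cases}
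\]
If $f(u)>0$, going back to the last increase of $f$ yields $v<u$ with $f(v)=f(u)-1$ and $F(v)=\kappa F(u)$. Also, $F(u)$ determines whether $f(u)=0$, because $1_{\{X=0\}}\preceq X$. Therefore $f(u)$ is the least $i$ for which $\kappa^iF(u)\in F(f^{-1}(0))$. So $X\preceq X'$, and \eqref{budget} gives $X'\equiv X$.

Finally, $I(W_s;X\mid X_s)=0$ gives $I(W_s;X\mid X_s')=0$. Thus $\Pr(W_s=1\mid X)$ is a function of $X_s'$. It determines $X_s$, so $X_s'\equiv X_s$ by \eqref{budget}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

In the worst case over sources with $n$ atoms, the number of finite auxiliary variables needed to determine the distribution lies between $\lceil\log n\rceil-1$ and $\lceil\log n\rceil+5$. A constant number more determine all block lengths, and with that family
\[
\Rcs=\Rcs'(\Delta^*)\subseteq\Rcs'(\overline{\Gamma^*}).
\]
Like the formula of \cite{YYZ}, this description of capacity is implicit and does not give an algorithm. It also uses our assumption that each demanded source has a path to its sink.

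We have not decided whether the last inclusion is an equality. Theorem~\ref{thm:block} concerns exact entropy constraints, whereas $\overline{\Gamma^*}$ allows errors that are small compared with the block length. A version of the theorem that tolerates such errors would be a natural next step. It would not settle the matter by itself, since already for independent sources the tightness of the almost entropic bound is equivalent to a form of the edge removal problem \cite{WEL}.

\end{document}
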